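# Information hierarchies with two states

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper asks when Blackwell-ranked experiments can be realized by signals such that each agent in a hierarchy sees everything her subordinates see. For general state spaces, Brooks, Frankel, and Kamenica (2022) show that this is always possible exactly on forests. We settle the case of a binary state, which their theorem leaves open. The hierarchy must have no *bypass*: two agents who have a common superior and are linked by a path that avoids all their common superiors. The same condition identifies the partially ordered sets, of any cardinality, on which Kellerer's theorem holds for real martingales. On hierarchies of width $w$, nested signals can guarantee every agent the fraction $1/w$ of the value of her experiment, and in general no more. If the loss takes the form of noise, a factor of $1/2$ suffices on every hierarchy.

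*Keywords:* Information hierarchies; Blackwell order; Information design; Martingales.

*JEL codes:* C60, D82, D83.

## 1 Introduction

In many organizations, a manager can read every report that reaches her subordinates. Her information is then more accurate than theirs in the sense of Blackwell (1953). A designer would like the converse to hold: she would assign each agent an experiment, check that superiors get more accurate ones, and know that suitable reports exist. Brooks, Frankel, and Kamenica (2022), henceforth BFK, prove that this converse holds for all finite state spaces if and only if the organization chart is a forest.

The necessity of a forest depends on having more than two states. With a binary state, the standard case in applications, some charts with cycles admit every assignment and others do not. To our knowledge, no characterization was known. A parallel question arises in probability. Real distributions that increase in the convex order along a totally ordered set are the marginals of a Markov martingale (Kellerer, 1972). Hirsch et al. (2011, Problem 7) ask for other versions of this theorem, and Juillet (2016) shows that it can fail on partially ordered sets. This paper determines the sets on which it holds.

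The two questions have the same answer (Theorem 1). Every assignment can be realized if and only if the hierarchy has no bypass. For a finite hierarchy, this means that it becomes a forest after the insertion of fictitious agents.

The proof uses the idea with which Dall'Ara (2024) reduces a menu of experiments to a single one. An experiment is represented by a convex function, its information policy, and the upper envelope of several policies is again a policy. We give each fictitious agent the envelope of the policies of her subordinates. This experiment is informative enough for all of them and is no more informative than that of any superior.

We then measure what is lost on the remaining hierarchies. If at most $w$ agents are mutually incomparable, nested signals can deliver each experiment at least as well as if it were observed with probability $1/w$. This constant is sharp for every $w$ (Theorem 2). The picture changes if agents tolerate noise. One stream of evidence, which different agents stop reading at different times, delivers every experiment at least as well as if it were replaced by noise half of the time (Theorem 3).

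**Related literature.** The problem and the construction of signals on a forest are due to BFK, who also give a two-state counterexample on the diamond. We do not claim as new the observation that the lattice property handles the cycle with two subordinates and two superiors; we recall it from their discussion. Babichenko et al. (2022) and Zabarnyi (2026) study the computation of optimal signals on forests. Juillet (2016) gives counterexamples to the existence of martingales on the diamond and on the quadrant.

The representation of experiments by convex functions appears in Gentzkow and Kamenica (2016). Its lattice property is in Kertz and Rösler (1992), and the Blackwell order on general state spaces is not a lattice (Bertschinger and Rauh, 2014). The equivalence of menus and single experiments originates with Kolotilin et al. (2017). From Dall'Ara (2024) we take the envelope construction, the net informativeness of a policy, and the model of attention as a probability of observation.

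Fill and Machida (2001) study the analogous coupling problem for first-order dominance on finite ordered spaces. Posets that can be enlarged to a forest, and the insertion of intermediate distributions, already appear in their work. We give a separate proof of the combinatorial result that we need. Our stopping rule belongs to the local-time family of Vallois (1983) and is analyzed with the martingales of Azéma and Yor (1979). Exact Vallois embeddings need not be ordered when their targets are (Claisse, Guo, and Henry-Labordère, 2018). Our rule gives up exactness to be ordered.

**Outline.** Section 2 sets up the model, and Section 3 introduces envelopes and bypasses. Section 4 contains the characterization, and Section 5 the approximation results. Section 6 interprets them. Proofs are in Appendix B.

## 2 Model

### 2.1 State, agents, and signals

The state is $\theta\in\{0,1\}$, with $\mathbb P(\theta=1)=x_0\in(0,1)$. A *hierarchy* is a partially ordered set $(H,\le)$ of agents, possibly infinite. Agent $m$ is a *superior* of $n$ if $n\le m$; in particular, every agent is her own superior.

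A *nested system* is a probability space that carries $\theta$ and $\sigma$-algebras $(\mathcal G_n)_{n\in H}$ such that $\mathcal G_n\subseteq\mathcal G_m$ whenever $n\le m$. The belief of agent $n$ is $X_n=\mathbb E[\theta\mid\mathcal G_n]$. Beliefs satisfy

$$\mathbb E[X_m\mid X_n]=X_n\qquad\text{whenever } n\le m. \tag{1}$$

### 2.2 Information policies

The *information policy* of an integrable real random variable $X$, or of its law, is the function $I(c)=\mathbb E(c-X)_+$ on $\mathbb R$. If $X$ has mean $x_0$, its *net informativeness* is

$$\Delta I(c)=I(c)-(c-x_0)_+=\begin{cases}\mathbb E(X-c)_+,& c\ge x_0,\\ \mathbb E(c-X)_+,& c\le x_0.\end{cases}$$

This function is continuous and peaks at $x_0$. For a belief $X$, it gives the value of information to an agent who acts if her belief exceeds $c$.

Let $\mathcal I$ be the set of policies of laws on $[0,1]$ with mean $x_0$. We identify experiments with elements of $\mathcal I$, so that the Blackwell order is the pointwise order.

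**Definition 1.** An *allocation* is a family $(I_n)_{n\in H}$ in $\mathcal I$ such that $I_n\le I_m$ whenever $n\le m$. It is *constructible* if, in some nested system, every $X_n$ has policy $I_n$.

We also consider the problem without a state. A *peacock* is a family $(\mu_n)_{n\in H}$ of integrable laws on $\mathbb R$ that is nondecreasing in the convex order. A family $(X_n)_{n\in H}$ of integrable random variables is a *Markov martingale* if, for all $n\le m$ and bounded measurable $f$,

$$\mathbb E[X_m\mid X_k,\,k\le n]=X_n,\qquad \mathbb E[f(X_m)\mid X_k,\,k\le n]=\mathbb E[f(X_m)\mid X_n].$$

**Notation.** A *path* is a finite sequence of agents in which consecutive terms are comparable. In a finite hierarchy, $m$ *covers* $n$ if $n<m$ and no agent lies strictly between them. The *cover graph* is the undirected graph of these pairs, and the hierarchy is a *forest* if this graph has no cycle. A hierarchy *embeds* in another if it is isomorphic to a subset of it with the inherited order. The *width* is the largest size of a set of mutually incomparable agents.

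## 3 Upper envelopes and bypasses

This section explains when fictitious agents can remove the cycles of a hierarchy. The first result shows that they can always be assigned experiments.

**Lemma 1 (Upper envelope).** *Let $S$ be a subset of a finite hierarchy $P$, and suppose that every element of $P$ lies above some element of $S$ and below some element of $S$. Every allocation on $S$ extends to an allocation on $P$ by*

$$I_y(c)=\max\{I_n(c)\mid n\in S,\ n\le y\}.$$

*The same formula extends peacocks.*

**Definition 2.** A *bypass* consists of two agents $p$ and $q$ who have a common superior, and a path from $p$ to $q$ that contains no common superior of $p$ and $q$.

For intuition, suppose that several analysts all report to the same several executives. The cover graph has many cycles. However, every path between two analysts visits an executive, and two executives have no common superior, so there is no bypass. A fictitious clerk placed between the two layers turns the chart into a tree.

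Suppose instead that there are three analysts, and that each pair reports to a different executive. Two analysts are then linked through the third, avoiding their only common superior. The *diamond*, in which two incomparable agents share a subordinate and a superior, also has a bypass.

**Lemma 2 (Completion).** *A finite hierarchy has no bypass if and only if it embeds in a finite forest. In that case, the forest can be chosen so that each of its elements lies above some agent and below some agent.*

**Lemma 3 (Obstruction).** *If $H$ has a bypass, then there is an allocation, using four finitely supported experiments, such that no random variables with these policies satisfy (1).*

Lemma 3 uses only the pairwise condition (1). For this reason, one example serves for every bypass and for both versions of the problem.

## 4 Equivalence between ordered experiments and nested signals

This section states the main result.

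**Theorem 1.** *For every hierarchy $H$ and prior $x_0\in(0,1)$, the following are equivalent.*

1. *Every allocation on $H$ is constructible.*
2. *$H$ has no bypass.*
3. *Every finite subset of $H$ embeds in a finite forest.*
4. *Every peacock indexed by $H$ is the family of marginals of a Markov martingale.*

The proof proceeds as follows. For a finite hierarchy without a bypass, Lemma 2 provides a forest, and Lemma 1 extends the allocation to it. On a forest, couplings of adjacent agents can be glued together. Discarding the fictitious agents leaves the desired signals, and compactness covers infinite hierarchies. Lemma 3 gives the converse.

Condition 2 can be checked in polynomial time on a finite hierarchy. For each pair with a common superior, one deletes all the common superiors and tests whether the pair is still connected.

**On the connection with Brooks, Frankel, and Kamenica (2022).** A forest with $N$ agents has at most $N-1$ direct reporting relations. The example of analysts and executives shows that a hierarchy without a bypass can have $\lfloor N^2/4\rfloor$. The difference comes from Lemma 1, because with more states the analysts' experiments need not have a least upper bound for the clerk to hold.

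The result does not rely on rich signal spaces. If $H$ is finite and the experiments have finite support, then the envelopes are piecewise linear, and the signals that we construct have finitely many realizations.

## 5 Approximation properties of nested signals

This section allows for bypasses. We look for a nested system whose policies $(J_n)$ never exceed the assigned ones and fall short of them by little.

Consider inattention first. An agent who observes experiment $I$ with probability $e$, and otherwise knows that she has missed it, has net informativeness $e\Delta I$. We say that a nested system *attains attention $e$* for the allocation $(I_n)$ if

$$e\,\Delta I_n\le\Delta J_n\le\Delta I_n\qquad\text{for all } n\in H.$$

Equivalently, in every decision problem, each agent gets between $e$ times and the whole of the value of her assigned experiment.

**Theorem 2.** *Let $w\ge1$ be an integer.*

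1. *For every allocation on a finite hierarchy of width $w$, some nested system attains attention $1/w$.*
2. *For every $e>1/w$, there is an allocation on a finite hierarchy of width $w$ for which no nested system attains attention $e$.*

Part 1 follows by serving a randomly chosen chain of agents. For part 2, we take $w$ incomparable agents whose experiments have the same value in one decision problem. Their common superior is assigned the envelope, which also has that value. Nesting forces the $w$ agents to earn their values on nearly disjoint events, so the superior collects approximately the sum.

Now consider noise. If $I$ is the policy of the belief $X$, let $I^{1/2}$ be the policy of $(X+x_0)/2$. This is a truth-or-noise experiment in the sense of Lewis and Sappington (1994): the agent sees either $X$ or an independent copy of it, with equal probability, and is not told which.

**Theorem 3.** *There is a nested system indexed by $(\mathcal I,\le)$ whose policies $(J_I)_{I\in\mathcal I}$ satisfy*

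$$I^{1/2}\le J_I\le I\qquad\text{for all } I\in\mathcal I.$$

*Hence, for every allocation on every hierarchy, some nested system has $I_n^{1/2}\le J_n\le I_n$ for all $n$.*

All agents watch the same Brownian belief process. An agent who is assigned $I$ stops when the local time spent at the prior, suitably normalized, reaches $\Delta I$ evaluated at the current belief. A more informative policy is a higher barrier, so superiors stop later. Every policy is the upper envelope of the two-point policies below it. It therefore suffices to prove the lower bound for two-point policies.

## 6 Discussion and interpretation

Theorem 1 identifies the organizations in which a designer who cares about individual beliefs can work with one convex function per agent. The only constraints are then pointwise inequalities between subordinates and superiors. In the presence of a bypass, these inequalities admit allocations that no signals implement.

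Theorems 2 and 3 differ because inattention and noise destroy different kinds of information. Inattention preserves extreme beliefs and lowers their probability. Noise moves them toward the prior. The examples for Theorem 2 use a decision threshold close to the most extreme belief, and noise removes all value in such a problem. Thus, no positive attention guarantee holds for all hierarchies, whereas a noise guarantee does. By Theorem 1, the weight $1/2$ on the true belief in Theorem 3 cannot be raised to $1$. We do not know its optimal value.

## 7 Conclusion

With two states, Blackwell-ordered experiments can always be nested exactly when the hierarchy has no bypass. The same condition governs the existence of real Markov martingales with prescribed marginals. Upper envelopes supply the missing agents in the exact construction, and they also drive both approximation results. Whether a noise guarantee that is independent of the hierarchy exists for three or more states is a question for future work.

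## Appendix A Preliminaries

We use three known facts.

**Fact A.1 (Policies).** A function $I$ is the policy of a law with mean $x_0$ if and only if it is convex and $I(c)-(c-x_0)_+\to0$ as $c\to\pm\infty$. The law is then unique. It is carried by $[0,1]$ if and only if $\Delta I$ vanishes outside $(0,1)$. Two laws are in convex order if and only if they have the same mean and pointwise ordered policies.

**Fact A.2 (Lipschitz couplings).** If $\mu$ precedes $\nu$ in the convex order on $\mathbb R$, then there are $X\sim\mu$ and $X'\sim\nu$ with $\mathbb E[X'\mid X]=X$ and the following property. For every bounded $1$-Lipschitz $f$, we have $\mathbb E[f(X')\mid X]=\varphi(X)$ for some $1$-Lipschitz $\varphi$ (Kellerer, 1972; Beiglböck, Huesmann, and Stebegg, 2016, Section 3.1). By truncation, we may take $|\varphi|\le\sup|f|$.

**Fact A.3 (Gluing).** Suppose that each vertex of a finite acyclic graph carries a law on $\mathbb R$, and that each edge carries a coupling of the laws of its ends. Root each component and draw the roots independently. Draw every other vertex from the coupling on the edge to its parent, given the parent and independently of earlier draws. The joint law has the prescribed vertex and edge marginals. It does not depend on the roots, because moving a root across an edge only changes how that edge's coupling is disintegrated.

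## Appendix B Proofs

### B.1 Proofs for Section 3

**Proof of Lemma 1.** The elements of $S$ below $y$ form a nonempty set with a common superior in $S$, so their laws have the same mean. A maximum of finitely many functions preserves the properties in Fact A.1, so $I_y$ is a policy with that mean. It belongs to $\mathcal I$ if every $I_n$ does. The index set of the maximum grows with $y$, so the family is monotone. For $y\in S$, the maximum is attained at $n=y$. ∎

**Proof of Lemma 2.** *Step 1: A forest has no bypass.* Let $p$ and $q$ have a common superior $m$. Take the increasing walks in the cover graph from $p$ to $m$ and from $q$ to $m$. Let $j$ be the first vertex of the former that lies on the latter. Then $j$ is a common superior, and it lies on the unique simple walk from $p$ to $q$.

Given any path from $p$ to $q$, replace each step by the monotone walk that joins its ends. The resulting walk visits $j$. The upper end of the step in which this happens is a common superior of $p$ and $q$. Hence a forest has no bypass. Because a bypass persists under embeddings, neither does a hierarchy that embeds in a forest.

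*Step 2: The completion.* Let $H$ be finite. Following MacNeille (1937), let $\hat H$ consist of the nonempty sets of the form $\bigcap_{b\in B}\{n\mid n\le b\}$, with $\emptyset\ne B\subseteq H$, ordered by inclusion. Identify $n\in H$ with $\{k\mid k\le n\}$. Then $H$ embeds in $\hat H$, and $n\le y$ if and only if $n\in y$. The definition gives three properties.

- (a) Every $y\in\hat H$ lies above some agent and below some agent.
- (b) If $y\not\le z$, then some $a\in H$ has $a\le y$ and $a\not\le z$, and some $b\in H$ has $z\le b$ and $y\not\le b$.
- (c) Two elements with a common superior have a least one, namely the intersection of all their common superiors.

It remains to show that if the cover graph of $\hat H$ has a cycle, then $H$ has a bypass.

*Step 3: A bypass in $\hat H$.* Let $j$ be maximal among the vertices of the cycle. It covers its two neighbors $y$ and $z$ on the cycle, which are therefore incomparable. By (c), $j$ is their least common superior. The rest of the cycle is a path from $y$ to $z$, and by maximality none of its terms is above $j$. This is a bypass.

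*Step 4: Moving the ends into $H$.* Write the path as $y=u_0,\dots,u_r=z$, and let $u_i$ be its first term above $z$. Then $y\not\le u_i$. By (b), there is $p\in H$ with $p\le y$ and $p\not\le u_i$. Consider the path $p,u_0,\dots,u_i,z$. Its only terms above $z$ are $u_i$ and $z$, and neither is above $p$. Because $p$ and $z$ have a common superior, this is a bypass. Repeating the argument at the other end gives a bypass in $\hat H$ between two agents $p,q\in H$.

*Step 5: Moving the path into $H$.* Write the new path as $p=v_0,\dots,v_s=q$. Each $v_i$ fails to be above $p$ or fails to be above $q$. By (b), there is $b_i\in H$ with $v_i\le b_i$ that is not a common superior of $p$ and $q$. By (a), there is $a_i\in H$ below both $v_{i-1}$ and $v_i$. Then

$$p,\ b_0,\ a_1,\ b_1,\ \dots,\ a_s,\ b_s,\ q$$

is a path in $H$. Each term lies below some $b_i$, so none is a common superior. By (a), $p$ and $q$ have a common superior in $H$. Hence $H$ has a bypass. ∎

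**Proof of Lemma 3.** We use laws on $[-3,3]$ with mean $0$. The map $x\mapsto x_0+\varepsilon x$, for small $\varepsilon>0$, turns them into experiments. Define

$$\begin{aligned}
\nu_\emptyset&=\tfrac12\delta_{-2}+\tfrac12\delta_2, &
\nu_{\{p\}}&=\tfrac38\delta_{-3}+\tfrac18\delta_1+\tfrac12\delta_2,\\
\nu_{\{p,q\}}&=\tfrac38\delta_{-3}+\tfrac14\delta_0+\tfrac38\delta_3, &
\nu_{\{q\}}&=\tfrac12\delta_{-2}+\tfrac18\delta_{-1}+\tfrac38\delta_3.
\end{aligned}$$

Spreading the atom at $-2$ onto $\{-3,1\}$, preserving its mean, turns $\nu_\emptyset$ into $\nu_{\{p\}}$. Spreading the atoms at $1$ and $2$ onto $\{0,3\}$ turns $\nu_{\{p\}}$ into $\nu_{\{p,q\}}$. By reflection, $\nu_{\{q\}}$ also lies between $\nu_\emptyset$ and $\nu_{\{p,q\}}$ in the convex order.

Fix a bypass between $p$ and $q$, and a common superior $m$. Assign to agent $n$ the law $\nu_{\sigma(n)}$, in which $\sigma(n)=\{k\in\{p,q\}\mid k\le n\}$. This assignment is monotone. Suppose that $(X_n)$ has these marginals and satisfies (1). If $n\le n'$ have the same law, then $\mathbb E(X_{n'}-X_n)^2=\mathbb EX_{n'}^2-\mathbb EX_n^2=0$. So comparable agents with the same label $\sigma$ have equal variables almost surely.

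Let $q'$ be the first term of the path that is above $q$, and let $p'$ be the last earlier term that is above $p$. Their labels are $\{q\}$ and $\{p\}$, so they are incomparable, and at least one term lies between them. All the terms between them have label $\emptyset$, so they share one variable $X$. The first of these terms is below $p'$, and the last is below $q'$. Put $A=X_p=X_{p'}$, $B=X_q=X_{q'}$, and $Y=X_m$. By (1),

$$\mathbb E[A\mid X]=X,\qquad \mathbb E[B\mid X]=X,\qquad \mathbb E[Y\mid A]=A,\qquad \mathbb E[Y\mid B]=B.$$

The following implications hold almost surely. Because $A\le2$, the event $X=2$ implies $A=2$. Because $Y\ge-3$, the event $A=-3$ implies $Y=-3$. The last two events both have probability $3/8$, so they coincide. Hence $X=2$ implies $Y\ge0$.

Because $B\ge-2$, the event $X=-2$ implies $B=-2$. So, on the event $B=-1$, which has probability $1/8$, we have $X=2$ and therefore $Y\ge0$. This contradicts $\mathbb E[Y\mid B]=B$. ∎

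### B.2 Proofs for Section 4

**Proof of Theorem 1.** A bypass involves finitely many agents, and a bypass in a subset of $H$ is a bypass in $H$. So conditions 2 and 3 are equivalent by Lemma 2. By Lemma 3, each of conditions 1 and 4 implies condition 2. Suppose that $H$ has no bypass, and fix a peacock or an allocation with laws $(\mu_n)$.

*Step 1: Martingales on finite subsets.* Fix a finite $S\subseteq H$. Lemmas 1 and 2 extend $(\mu_n)_{n\in S}$ to a forest $P$. For each pair in which $z$ covers $y$, choose a coupling $\pi_{yz}$ of $\mu_y$ and $\mu_z$ as in Fact A.2. Glue these couplings by Fact A.3.

Let $n<m$, and root their component at $n$. The elements strictly below $n$ are reached through elements that $n$ covers. The element $m$ is reached by an increasing walk through an element that covers $n$. Given $X_n$, the variables on this walk are therefore independent of $(X_k)_{k\le n}$, and they form a Markov chain with the chosen transitions. Applying Fact A.2 along the walk gives

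$$\mathbb E[X_m\mid X_k,\,k\le n]=X_n,\qquad \mathbb E[f(X_m)\mid X_k,\,k\le n]=\varphi_S(X_n) \tag{2}$$

for every bounded $1$-Lipschitz $f$. Here $\varphi_S$ is $1$-Lipschitz, depends on $(n,m,f)$, and satisfies $|\varphi_S|\le\sup|f|$.

*Step 2: Signals on finite subsets.* For an allocation, we glue conditionally on the state, as BFK do. Let $w_1(x)=x/x_0$ and $w_0(x)=(1-x)/(1-x_0)$. Put the law $w_\theta(x)\mu_y(dx)$ on vertex $y$. On each edge, put the law $w_\theta(x')\pi_{yz}(dx,dx')$, in which $x'$ is the coordinate of the upper end. Because $w_\theta$ is affine and $\pi_{yz}$ is a martingale coupling, the edge laws couple the vertex laws.

Draw $\theta$ from the prior, and then draw $(X_y)_{y\in P}$ from the glued law for $\theta$. Then $X_n\sim\mu_n$ and $\mathbb E[\theta\mid X_n]=X_n$. The reweighting of an edge depends only on its upper end, so the conditional law of the lower end given the upper end can be taken to be the same in both states. Rooting at $n$ shows that $(X_k)_{k\le n}$ is independent of $\theta$ given $X_n$. Hence

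$$\mathbb E[\theta\mid X_k,\,k\le n]=X_n. \tag{3}$$

*Step 3: Passing to $H$.* Take an ultrafilter on the finite subsets of $H$ that contains $\{S\mid S\supseteq S_0\}$ for every finite $S_0$. The couplings of finitely many fixed marginals form a weakly compact set. So the finite-dimensional laws from Step 1, or from Step 2, converge along the ultrafilter. The limits are consistent, and Kolmogorov's theorem gives a law on $\mathbb R^H$, or on $\{0,1\}\times[0,1]^H$, with the prescribed marginals.

Let $g$ be a bounded continuous function of finitely many $X_k$ with $k\le n$. The identities $\mathbb E[(\theta-X_n)g]=0$ and $\mathbb E[(X_m-X_n)g]=0$ pass to the limit. For the second, the fixed marginals provide uniform integrability.

By the Arzelà–Ascoli theorem, $\varphi_S$ converges locally uniformly along the ultrafilter to some $\varphi$. The functions are uniformly bounded, so $\int|\varphi_S-\varphi|\,d\mu_n\to0$. Hence $\mathbb E[(f(X_m)-\varphi(X_n))g]=0$ in the limit.

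By the monotone class theorem, (2) holds on $H$ with $\varphi$ in place of $\varphi_S$, and (3) holds on $H$. Bounded Lipschitz functions determine laws, so (2) gives condition 4. With $\mathcal G_n=\sigma(X_k,\,k\le n)$, (3) gives condition 1. ∎

### B.3 Proofs for Section 5

**Proof of Theorem 2, part 1.** By Dilworth (1950), a finite hierarchy of width $w$ is the union of $w$ disjoint chains. A chain has no bypass, so Theorem 1 constructs the allocation on each chain.

Draw one chain uniformly, independently of the state, and announce it. Show agent $n$ the signals of the members of that chain who are below her. This system is nested. Conditional on the chain, she has either no information or the policy of the highest such member. That policy is at most $I_n$, and it equals $I_n$ if the chain contains $n$. Policies are affine in laws, so averaging over chains proves the claim. ∎

**Proof of Theorem 2, part 2.** We write beliefs as $x_0+\varepsilon Z$, with $\varepsilon=\min\{x_0,1-x_0\}/2$, and work with the centered variables $Z$.

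*Step 1: The allocation.* For $t\in(0,1/2]$ and $h\in(1,2]$, let $[t,h]$ be the law with mass $t/h$ at $h$, mass $t$ at $-1$, and the remaining mass at $0$. Its net informativeness is $t(1-c/h)_+$ for $c\ge0$, and $t(1+c)_+$ for $c\le0$. So $[t,h]\le[t',h']$ if and only if $t\le t'$ and $h\le h'$.

Fix $\eta\in(0,1/2]$ and an integer $R\ge1$. Let

$$t_i=\eta^i\quad(1\le i\le w),\qquad h_j=\frac1{1-\eta^{Rw+1-j}}\quad(0\le j\le Rw).$$

The sequence $h_j$ is increasing and lies in $(1,2]$. For $r=0,\dots,R-1$, define

$$a_{i,r}=[t_i,h_{rw}],\qquad b_{i,r}=[t_i,h_{rw+i}],$$

and let $T_r$ be the upper envelope of $b_{1,r},\dots,b_{w,r}$. The hierarchy is the set of these policies with the pointwise order, and each agent is assigned herself.

For each $i$, the sequence $a_{i,0}\le b_{i,0}\le a_{i,1}\le b_{i,1}\le\cdots$ is a chain. Each $T_r$ fits in the first chain, after $b_{1,r}$ and before $a_{1,r+1}$. The agents $b_{1,r},\dots,b_{w,r}$ are mutually incomparable. Hence the width is $w$.

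At $c=1$, every $b_{i,r}$ has net informativeness

$$t_i(1-1/h_{rw+i})=\eta^{Rw+1-rw}=:\gamma_r.$$

This number does not depend on $i$, so it is also the net informativeness of $T_r$ at $1$.

*Step 2: Bounds for one agent.* Suppose that a nested system attains attention $e$, and consider an agent $[t,h]$. The upper bound on her net informativeness gives $Z\in[-1,h]$ and $\mathbb EZ_+\le t$. Hence

$$\mathbb P(Z>1/2)\le2t,\qquad \mathbb EZ^2\le2\,\mathbb E|Z|\le4t.$$

For $0\le c<h$, the lower bound gives $(h-c)\mathbb P(Z>c)\ge\mathbb E(Z-c)_+\ge et(h-c)/h$. Letting $c\uparrow h$ yields $\mathbb P(Z=h)\ge et/h$.

*Step 3: Choice of $r$.* Let $v_{i,r}=\mathbb E(Z_{b_{i,r}}-Z_{a_{i,r}})^2$. Martingale increments along the $i$th chain are orthogonal, so $\sum_r v_{i,r}\le4t_i$. We can therefore fix $r$ such that

$$\sum_{i=1}^w\frac{v_{i,r}}{t_i}\le\frac{4w}R.$$

*Step 4: Disjoint events.* Write $g_i=h_{rw+i}$, and define

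$$A_i=\{Z_{a_{i,r}}>1/2\},\qquad E_i=\{Z_{b_{i,r}}=g_i\},\qquad D_i=(E_i\cap A_i)\setminus\bigcup_{k>i}A_k.$$

The events $D_i$ are disjoint. Agent $b_{i,r}$ observes $D_i$, because $a_{k,r}\le b_{i,r}$ for all $k\ge i$. On $E_i\setminus A_i$, the increment $Z_{b_{i,r}}-Z_{a_{i,r}}$ exceeds $1/2$, so $\mathbb P(E_i\setminus A_i)\le4v_{i,r}$. Moreover, $\sum_{k>i}\mathbb P(A_k)\le2\sum_{k>i}t_k\le4\eta t_i$. Hence

$$\mathbb P(D_i)\ge\frac{et_i}{g_i}-4v_{i,r}-4\eta t_i.$$

Agent $T_r$ is a superior of every $b_{i,r}$, so

$$\gamma_r\ge\mathbb E(Z_{T_r}-1)_+\ge\sum_i\mathbb E[(Z_{T_r}-1)\mathbf 1_{D_i}]=\sum_i(g_i-1)\mathbb P(D_i).$$

We have $g_i-1=\gamma_rg_i/t_i$ and $g_i\le2$. Dividing by $\gamma_r$ gives

$$1\ge\sum_i\Big(e-\frac{8v_{i,r}}{t_i}-8\eta\Big)\ge w\Big(e-\frac{32}R-8\eta\Big).$$

If $e>1/w$, this inequality fails for large $R$ and small $\eta$. ∎

**Proof of Theorem 3.** *Step 1: The nested system.* Let $W$ be a standard Brownian motion started at $0$, with filtration $(\mathcal F_t)$. Let $\rho$ be its exit time from $(-x_0,1-x_0)$, and put $\theta=x_0+W_\rho$. Then $\theta\in\{0,1\}$ has mean $x_0$, and $\mathbb E\rho<\infty$.

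Let $L$ be one half of the local time of $W$ at $0$. It is continuous and increases only when $W=0$. Writing $W^+$ and $W^-$ for the positive and negative parts, Tanaka's formula states that $W^+-L$ and $W^--L$ are stochastic integrals with bounded integrands. For $I\in\mathcal I$, define

$$\beta_I(c)=\Delta I(x_0+c),\qquad \tau_I=\inf\{t\ge0\mid L_t\ge\beta_I(W_t)\},\qquad \mathcal G_I=\mathcal F_{\tau_I}.$$

The function $\beta_I$ vanishes at $-x_0$ and at $1-x_0$, so $\tau_I\le\rho$. By optional stopping, the belief of agent $I$ is $x_0+W_{\tau_I}$. If $K\le I$, then $\tau_K\le\tau_I$. So the system is nested, and $J_K\le J_I$.

Fix $I$ and omit the subscripts. By continuity, $L_\tau=\beta(W_\tau)\le\beta(0)$. For a continuously differentiable $f$, integration by parts shows that $f(L_t)W^\pm_t-\int_0^{L_t}f(\ell)\,d\ell$ is a stochastic integral whose integrand is bounded up to time $\tau$. Hence

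$$\mathbb E[W_\tau^+f(L_\tau)]=\mathbb E[W_\tau^-f(L_\tau)]=\int_0^\infty f(\ell)\,\mathbb P(L_\tau>\ell)\,d\ell. \tag{4}$$

Each expression integrates $f$ against a finite measure on $[0,\beta(0)]$. So (4) holds for every nonnegative Borel $f$.

*Step 2: The upper bound.* Let $c\ge0$. The function $\beta$ is nonincreasing on $[0,\infty)$, so $W_\tau>c$ implies $L_\tau\le\beta(c)$. By (4),

$$\Delta J_I(x_0+c)=\mathbb E(W_\tau-c)_+\le\mathbb E\big[W_\tau^+\mathbf 1_{\{L_\tau\le\beta(c)\}}\big]\le\beta(c).$$

The case $c\le0$ is symmetric. Thus $J_I\le I$.

*Step 3: The lower bound for two-point policies.* Let $I$ have support $\{x_0-a,x_0+b\}$ with $a,b>0$, and let $\ell_0=ab/(a+b)$. On $[-a,b]$, we have $\beta(c)=\ell_0(1-c^+/b-c^-/a)$. The process stops no later than its exit from $(-a,b)$, so

$$\frac{L_\tau}{\ell_0}+\frac{W_\tau^+}b+\frac{W_\tau^-}a=1.$$

Taking $f=1$ in (4) gives $\mathbb EW_\tau^+=\mathbb EW_\tau^-=\mathbb EL_\tau$. Because $1/a+1/b=1/\ell_0$, this common value is $\ell_0/2$.

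Taking $f(\ell)=\mathbf 1_{\{\ell<\ell_0\}}/(1-\ell/\ell_0)$ gives $b\,\mathbb P(W_\tau>0)=a\,\mathbb P(W_\tau<0)$. Hence $\mathbb P(W_\tau>0)\le a/(a+b)$. For $c\ge0$,

$$\mathbb E(W_\tau-c)_+\ge\big(\mathbb EW_\tau^+-c\,\mathbb P(W_\tau>0)\big)_+\ge\frac a{a+b}\Big(\frac b2-c\Big)_+=\Delta I^{1/2}(x_0+c).$$

The case $c\le0$ is symmetric, so $J_I\ge I^{1/2}$. This inequality also holds for the uninformative policy.

*Step 4: The envelope.* Let $I$ be the policy of a belief $X$. Fix $y\in\mathbb R$, and let $c=2y-x_0$. Let $K$ be the policy of $\mathbb E[X\mid\mathbf 1_{\{X>c\}}]$. Then $K\le I$, $K(c)=I(c)$, and $K$ has at most two support points. By Steps 1 and 3,

$$J_I(y)\ge J_K(y)\ge K^{1/2}(y)=\tfrac12K(c)=\tfrac12I(c)=I^{1/2}(y).$$

For an allocation on an arbitrary hierarchy, give agent $n$ the $\sigma$-algebra $\mathcal G_{I_n}$. ∎

## References

Azéma, J. and M. Yor (1979), "Une solution simple au problème de Skorokhod." *Séminaire de Probabilités XIII*.

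Babichenko, Y., I. Talgam-Cohen, H. Xu, and K. Zabarnyi (2022), "Multi-channel Bayesian persuasion." *Innovations in Theoretical Computer Science*.

Beiglböck, M., M. Huesmann, and F. Stebegg (2016), "Root to Kellerer." *Séminaire de Probabilités XLVIII*. arXiv:1507.07690.

Bertschinger, N. and J. Rauh (2014), "The Blackwell relation defines no lattice." arXiv:1401.3146.

Blackwell, D. (1953), "Equivalent comparisons of experiments." *Annals of Mathematical Statistics*, 24.

Brooks, B., A. Frankel, and E. Kamenica (2022), "Information hierarchies." *Econometrica*, 90, 2187–2214.

Claisse, J., G. Guo, and P. Henry-Labordère (2018), "Some results on Skorokhod embedding and robust hedging with local time." *Journal of Optimization Theory and Applications*. arXiv:1511.07230.

Dall'Ara, P. (2024), "Persuading an inattentive and privately informed receiver." arXiv preprint.

Dilworth, R. P. (1950), "A decomposition theorem for partially ordered sets." *Annals of Mathematics*, 51.

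Fill, J. A. and M. Machida (2001), "Stochastic monotonicity and realizable monotonicity." *Annals of Probability*, 29. arXiv:math/0005267.

Gentzkow, M. and E. Kamenica (2016), "A Rothschild-Stiglitz approach to Bayesian persuasion." *American Economic Review*, 106.

Hirsch, F., C. Profeta, B. Roynette, and M. Yor (2011), *Peacocks and Associated Martingales, with Explicit Constructions*. Springer.

Juillet, N. (2016), "Peacocks parametrised by a partially ordered set." *Séminaire de Probabilités XLVIII*.

Kellerer, H. G. (1972), "Markov-Komposition und eine Anwendung auf Martingale." *Mathematische Annalen*, 198.

Kertz, R. P. and U. Rösler (1992), "Stochastic and convex orders and lattices of probability measures, with a martingale interpretation." *Israel Journal of Mathematics*, 77.

Kolotilin, A., T. Mylovanov, A. Zapechelnyuk, and M. Li (2017), "Persuasion of a privately informed receiver." *Econometrica*, 85.

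Lewis, T. R. and D. E. M. Sappington (1994), "Supplying information to facilitate price discrimination." *International Economic Review*, 35.

MacNeille, H. M. (1937), "Partially ordered sets." *Transactions of the American Mathematical Society*, 42.

Vallois, P. (1983), "Le problème de Skorokhod sur $\mathbb R$: une approche avec le temps local." *Séminaire de Probabilités XVII*.

Zabarnyi, K. (2026), "Designing information in a forest: Algorithmic aspects." arXiv:2611.16327.
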